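\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oL}{\overline{\mathcal{L}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bWh}{\mathbf{Wh}}
\newcommand{\Wh}{\mathrm{Wh}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\T}{\mathrm{T}}
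\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\bHom}{\mathbf{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\DWW}{\mathrm{DWW}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
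\newtheorem*{remarknonum}{Remark}

\begin{document}
\title{Higher torsion and the loop coproduct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the Goresky--Hingston loop coproduct changes under a fiber homotopy equivalence between bundles of closed topological manifolds over an arbitrary base. The change is expressed through the trace of the parametrized Whitehead torsion of Dwyer, Weiss and Williams. For a single smooth manifold this is a theorem of Naef and Safronov. We then ask whether an equivalence which preserves the coproduct must have torsion of trace zero. This holds in the presence of a circle action with rationally nontrivial orbits, but it is false in general: we construct two homotopy equivalent $7$-manifolds such that every homotopy equivalence between them preserves the coproduct and none has torsion of trace zero.
\end{abstract}
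\maketitle

\section*{Introduction}

\subsection*{String topology and torsion}

Chas and Sullivan \cite{CS} found that intersection theory on a closed manifold $M$ produces operations on the homology of the free loop space $LM$. Their loop product depends only on the oriented homotopy type of $M$ \cite{CKS}. The loop coproduct of Sullivan and Goresky--Hingston \cite{GH} cuts a loop at the times when it returns to its basepoint. It can be realized as a map of spectra
\[\vee_M\colon \Sigma LM^{-\T M}\longrightarrow \Lambda(M)\otimes\Lambda(M),\qquad \Lambda(M)=\Sigma^\infty(LM/M),\]
and a computation of Naef \cite{Naef} with lens spaces shows that it is not a homotopy invariant.

Naef and Safronov \cite[Theorem A]{NS} computed the change of $\vee$ under a homotopy equivalence $f\colon M\to N$ of closed smooth manifolds. To state their answer, note that a class $\nu\in\pi_1\Lambda(N)$ defines an operation
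\[D(\nu)\colon \Sigma LN^{-\T N}\longrightarrow\Lambda(N)\otimes\Lambda(N).\]
One first intersects with $\nu$, obtaining pairs of loops $(\gamma,\omega)$ with a common basepoint, and then takes the difference of the maps
\begin{equation}\label{eq:mu}
\mu_0(\gamma,\omega)=(\omega^{-1},\omega\gamma),\qquad \mu_1(\gamma,\omega)=(\gamma\omega^{-1},\omega).
\end{equation}
The coproducts of $M$ and $N$ differ by $D(\tr\,\tau(f))$, where $\tau(f)$ is the Whitehead torsion and $\tr$ is the Dennis trace. Formulas of the same shape, with other descriptions of the class $\nu$, were proved by Kenigsberg and Porcelli \cite{KP}, who also allow boundary, and by Wahl \cite{Wahl}.

\subsection*{The loop coproduct in families}

The Whitehead group is only $\pi_1$ of the Whitehead spectrum $\bWh(M)$, the cofiber of the assembly map in $A$-theory, and it cannot account for everything the coproduct sees. Indeed, by work of Naef and Willwacher \cite{NW}, families of self-equivalences of simply connected manifolds need not preserve the coproduct. Kenigsberg and Porcelli \cite[Introduction]{KP} made a series of conjectures which together predict that, for smooth bundles, the discrepancy is given by the trace of higher Whitehead torsion. Our first result proves this prediction, and it does not require a smooth structure.

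Let $E\to B$ be a bundle of closed topological manifolds over a CW complex. In Section \ref{sect:string} we define the fiberwise loop coproduct $\vee_E$, a map of parametrized spectra over $B$. For smooth bundles it is the construction of \cite{NS} performed in each fiber. A fiber homotopy equivalence $f\colon E\to E'$ induces an equivalence $f_!$ of the fiberwise Thom spectra $LE_b^{-\T E_b}$. It also has a parametrized Whitehead torsion \cite{DWW,Steimle}, with a trace:
\[\tau(f)\in\pi_1\Gamma(B;\bWh(E'_b)),\qquad \tr\,\tau(f)\in\pi_1\Gamma(B;\Lambda(E'_b)).\]
Here $\Gamma(B;-)$ is the spectrum of sections.

\begin{maintheorem}\label{main:formula}
Let $f\colon E\to E'$ be a fiber homotopy equivalence between bundles of closed topological manifolds over a CW complex $B$. Then there is a homotopy of maps of parametrized spectra over $B$
\[(f\otimes f)\circ\vee_E\circ f_!^{-1}-\vee_{E'}\simeq D(\tr\,\tau(f)).\]
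\end{maintheorem}

We say that $f$ \defterm{preserves the loop coproduct} if the left-hand side is null. By Theorem \ref{main:formula} this happens whenever $\tau(f)=0$. In particular, the coproduct does not distinguish fiberwise smooth structures on a given topological bundle.

The theorem rests on a comparison of two lifts of the $\THH$ Euler characteristic $\chi_\THH(M)\in\Omega^\infty\Sigma^\infty_+LM$ to constant loops. The Pontryagin--Thom lift $\lambda_\PT$ comes from the configuration space of two points and governs the coproduct. The other one is the trace of the lift $\lambda_\DWW$ which Dwyer, Weiss and Williams construct in controlled $A$-theory.

\begin{maintheorem}\label{main:lifts}
For every bundle $E\to B$ of closed topological manifolds the lifts $\lambda_\PT(E)$ and $\tr\,\lambda_\DWW(E)$ of the fiberwise $\THH$ Euler characteristic are equivalent.
\end{maintheorem}

For one smooth manifold the corresponding statement is \cite[Theorem B]{NS}, whose proof uses the face poset of a triangulation. We replace this poset by the $\infty$-category $\Shv(M)$ of all sheaves of spectra, on which homeomorphisms act. The assignment $V\mapsto\bK(\Shv(V))$ is a cosheaf on $M$, while $\bWh(V)$ and $\Lambda(V)$ vanish when $V$ is a ball. Hence a lift which is defined on this whole cosheaf is unique up to contractible choice. The work consists in showing that both $\lambda_\DWW$ and $\lambda_\PT$ are of this kind.

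\subsection*{The converse}

The strongest statement one could hope for is that $f$ preserves the coproduct if, and only if, $\tr\,\tau(f)=0$. For orientation-preserving equivalences of $3$-dimensional lens spaces this follows from \cite{NRW}. We prove it for a class of bundles over arbitrary bases, which includes all those of the form $E_0\times S^1\to B$.

\begin{maintheorem}\label{main:converse}
In the setting of Theorem \ref{main:formula}, suppose that $E'$ has a circle action over $B$ and a class $w\in\H^1(E';\Z)$ taking the same nonzero value on all orbits. Then $f$ preserves the loop coproduct if, and only if, $\tr\,\tau(f)=0$.
\end{maintheorem}

Without some hypothesis the statement is false, already for smooth manifolds and $B=\pt$.

\begin{maintheorem}\label{main:counter}
There are $h$-cobordant closed smooth oriented $7$-manifolds $M$ and $N$ such that every homotopy equivalence $f\colon M\to N$ has the following two properties.
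\begin{enumerate}
\item It preserves the loop coproduct, as a map of spectra.
\item The class $\tr\,\tau(f)$ is nonzero, even in $\H_1(LB\pi,B\pi;\Z)$, where $\pi=\pi_1(N)$.
\end{enumerate}
\end{maintheorem}

So the loop coproduct retains strictly less information than the lift $\lambda_\PT$ from which it is built, and no choice of coefficients changes this.

\subsection*{Related work}

\begin{itemize}
\item The lift $\lambda_\PT$ of a smooth manifold, and the principle that the coproduct depends affinely on a lift, are due to \cite{NS}. Section \ref{sect:string} restates that principle in a form suited to families. Rational models for spaces of fiberwise lifts are given by Naef and Stoll \cite{NSt}.
\item The idea of approaching assembly maps and simple homotopy types through the $K$-theory of sheaves goes back to Efimov \cite{Efimov} and to Bartels, Efimov and Nikolaus; see \cite{KNP,Harr}. We claim no originality for Definition \ref{def:local}. What we add is its comparison with $\lambda_\DWW$ and $\lambda_\PT$.
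\item The conjectures of \cite{KP} pass through a parametrized fixed-point invariant. Our proof bypasses that invariant, and we do not address the individual conjectures about it.
\end{itemize}

\section{Duality and dimensions}

In this section we fix notation, mostly following \cite[Sections 1--3]{NS}.

\subsection{Dualizable categories}\label{sect:dual}

A functor $F\colon\cC\to\cD$ of dualizable stable presentable $\infty$-categories is \defterm{strongly continuous} if it has a colimit-preserving right adjoint $F^R$. Let $F^\dagger\colon\cC^\vee\to\cD^\vee$ be the dual of $F^R$. We regard $\coev_\cC$ as an object of $\cC^\vee\otimes\cC$ and $\ev_\cC$ as a functor $\cC^\vee\otimes\cC\to\Sp$. The unit and counit of $F\dashv F^R$ correspond to maps
\begin{equation}\label{eq:lax}
\ev_\cC\longrightarrow\ev_\cD\circ(F^\dagger\otimes F),\qquad (F^\dagger\otimes F)(\coev_\cC)\longrightarrow\coev_\cD.
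\end{equation}
These are coherently compatible with composition. More precisely, a diagram of dualizable categories and strongly continuous functors is a dualizable object among diagrams and lax natural transformations, with evaluation and coevaluation \eqref{eq:lax}. Their composite is the functor $\dim(\cC)=\ev_\cC(\coev_\cC)$; see \cite[Section 2]{HSS}.

A compact object $x\in\cC$ is the same as a strongly continuous functor $\Sp\to\cC$. In this case \eqref{eq:lax} gives
\[\eta_x\colon\bS\to\ev(x^\vee\boxtimes x),\qquad \epsilon_x\colon x^\vee\boxtimes x\to\coev,\qquad [x]=\ev(\epsilon_x)\circ\eta_x\in\Omega^\infty\dim(\cC).\]
The pair $(x^\vee,\epsilon_x)$ is characterized, up to contractible choice, by the condition that $\epsilon_x$ induces an equivalence $\ev(x^\vee\boxtimes-)\simeq\bHom(x,-)$. We call such an $\epsilon_x$ a \defterm{duality pairing}. Compatibility with the composition $\Sp\to\cC\to\cD$ says the following.

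\begin{lm}\label{lm:chern}
The map $(F^\dagger\otimes F)(\epsilon_x)$ followed by \eqref{eq:lax} is a duality pairing for $Fx$, and $\eta_{Fx}$ is the image of $\eta_x$. The homotopy $\dim(F)[x]\simeq[Fx]$ is obtained by evaluating on $\eta_x$ the naturality square of $\ev_\cC\to\ev_\cD\circ(F^\dagger\otimes F)$ at the morphism $\epsilon_x$. \qed
\end{lm}

We write $\bK$ for the continuous nonconnective $K$-theory of dualizable categories \cite{Efimov}. It preserves filtered colimits, sends short exact sequences to cofiber sequences, and on a compactly generated category is the $K$-theory of the compact objects. Localizing invariants, and maps between them, extend uniquely from small to dualizable categories \cite{Efimov}. So the Dennis trace is a natural map $\tr\colon\bK\to\dim$, and it sends the class of a compact object $x$ to $[x]$.

\subsection{Parametrized spectra}\label{sect:param}

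For a space $X$ let $\Sp^X$ be the $\infty$-category of parametrized spectra. We write $f_\sharp$ for the left adjoint of $f^*$, $p$ for any projection to a point, $\Delta$ for a diagonal, and $\Gamma(X;-)=p_*$. The category $\Sp^X$ is self-dual with $\ev=p_\sharp\Delta^*$ and $\coev=\Delta_\sharp\bS_X$. The fiber of the latter at $(x,y)$ is the suspension spectrum of the space of paths from $x$ to $y$. Put
\[\cL_X=\Delta^*\Delta_\sharp\bS_X,\qquad \oL_X=\mathrm{cofib}(i\colon\bS_X\to\cL_X),\]
where $i$ is the inclusion of constant loops. Then $\dim(\Sp^X)=p_\sharp\cL_X=\Sigma^\infty_+LX$ and $p_\sharp\oL_X=\Lambda(X)$.

Suppose $X$ is finitely dominated. Then $\bS_X$ is compact, so we have an object $\zeta_X\in\Sp^X$ with
\[\epsilon\colon\zeta_X\boxtimes\bS_X\to\Delta_\sharp\bS_X,\qquad \eta\colon\bS\to p_\sharp\zeta_X.\]
There is a cap product $\cap\colon\Gamma(X;\cG)\otimes p_\sharp\cF\to p_\sharp(\cG\otimes\cF)$, and duality gives natural equivalences
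\begin{equation}\label{eq:PD}
\Gamma(X;\cG)\xrightarrow{-\cap\eta}p_\sharp(\cG\otimes\zeta_X),\qquad \Theta\colon\bHom(\zeta_X,\cF)\longrightarrow p_\sharp\cF,\quad \Theta(g)=p_\sharp(g)\circ\eta.
\end{equation}
Let $\rho=\Delta^*\epsilon\colon\zeta_X\to\cL_X$ and let $\overline\rho\colon\zeta_X\to\oL_X$ be its projection. Then $\chi_\THH(X)=[\bS_X]=\Theta(\rho)$. All of this is functorial in equivalences of $X$.

\section{Assembly maps and locality}

In this section we show that the Dwyer--Weiss--Williams lift is characterized by a locality property.

\subsection{Lifts and torsion}\label{sect:lifts}

Let $\bA(X)=\bK(\Sp^X)$ and let $\bWh(X)$ be the cofiber of the assembly map $\Sigma^\infty_+X\otimes\bA(\pt)\to\bA(X)$. Since $\bA(\pt)$ is connective, the use of nonconnective $K$-theory does not affect the underlying spaces. The trace induces a natural map $\tr\colon\bWh(X)\to\Lambda(X)$.

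\begin{defn}
Let $X$ be finitely dominated. A \defterm{lift of $\chi_A(X)$} is a path in $\Omega^\infty\bWh(X)$ from $0$ to the image of $\chi_A(X)=[\bS_X]$. A \defterm{lift of $\chi_\THH(X)$} is a path in $\Omega^\infty\Lambda(X)$ from $0$ to the image of $\chi_\THH(X)$. For a fibration over $B$ with finitely dominated fibers, a lift is such a path in the space of sections over $B$.
\end{defn}

Via $\Theta$, a lift of $\chi_\THH(X)$ is the same as a path from $0$ to $\overline\rho$. We concatenate paths from left to right, and the difference of two lifts is the loop $\lambda-\lambda'=\lambda\cdot(\lambda')^{-1}$.

Let $M$ be a closed topological manifold and $\Homeo(M)^\delta$ its homeomorphism group with the discrete topology. By a theorem of Mather, Thurston and McDuff \cite{McDuff}, the map
\begin{equation}\label{eq:acyclic}
B\Homeo(M)^\delta\longrightarrow B\Homeo(M)
\end{equation}
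is acyclic. So it induces an equivalence on sections of any parametrized spectrum over the target. Therefore a lift for the universal $M$-bundle is the same as a $\Homeo(M)^\delta$-invariant lift for $M$, where invariant means homotopy fixed. This is how Dwyer, Weiss and Williams pass from their lift $\lambda_\DWW(M)$, recalled in Section \ref{sect:DWW}, to a lift $\lambda_\DWW(E)$ for every bundle.

\begin{defn}[see \cite{Steimle}]
The \defterm{parametrized Whitehead torsion} of a fiber homotopy equivalence $f\colon E\to E'$ is $\tau(f)=f_*\lambda_\DWW(E)-\lambda_\DWW(E')$.
\end{defn}

For $B=\pt$ and connected fibers this is the classical torsion in $\pi_1\bWh(E')=\Wh(\pi_1E')$, up to a sign convention which will play no role.

\subsection{The local lift}

Fix a closed topological $d$-manifold $M$. Let $\cU$ be its poset of open subsets and $\cB\subset\cU$ the subposet of \defterm{balls}, i.e.\ of subsets homeomorphic to $\bR^d$. In what follows, \emph{natural in $V$} means functorial in $V\in\cU$ and equivariant for $\Homeo(M)^\delta$. By a \defterm{family} we mean objects $\cG_V\in\Sp^V$ with coherent maps $j_\sharp\cG_U\to\cG_V$ for the inclusions $j\colon U\subset V$.

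\begin{lm}\label{lm:local}
\begin{enumerate}
\item Every cosheaf on $M$ with values in a presentable $\infty$-category is left Kan extended from $\cB$.
\item If $F\colon\cU\to\Sp$ is a cosheaf and $G\colon\cU\to\Sp$ vanishes on balls, then the spectrum of maps $F\to G$ is zero.
\item If $\cF\in\Sp^M$ and the family $\cG_V$ vanishes on balls, then the spectrum of maps of families $\cF|_V\to\cG_V$ is zero.
\end{enumerate}
\end{lm}
\begin{proof}
Consider the map $\colim_{U\in\cB,\,U\subset V}U\to V$ of sheaves of spaces. The balls in $V$ containing a given point of $V$ form a cofiltered poset, so it is an equivalence on stalks. Sheaves on $M$ are hypercomplete, since $M$ has finite covering dimension \cite[Section 7.2]{HTT}. So the map is an equivalence. This proves (1), and (2) follows. For (3), apply (1) to the $\Sp^V$-valued cosheaf $U\mapsto j_\sharp(\cF|_{U\cap V})$. It shows that the family $\cF|_V$ is a relative left Kan extension from $\cB$, so maps out of it are computed on $\cB$.
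\end{proof}

In cases (2) and (3) every map thus has a contractible space of nullhomotopies. This remains true after taking homotopy fixed points for $\Homeo(M)^\delta$.

The category $\Shv(V)$ of sheaves of spectra is dualizable, and extension by zero is strongly continuous. The functor $V\mapsto\bK(\Shv(V))$ is a cosheaf \cite{Efimov}. Indeed, it preserves filtered unions, and it satisfies Mayer--Vietoris because $\Shv(U\cap W)\subset\Shv(W)$ and $\Shv(U)\subset\Shv(U\cup W)$ have the same quotient.

Let $\psi^*\colon\Sp^V\to\Shv(V)$ be the inclusion of locally constant sheaves \cite[Appendix A]{HA}. It is fully faithful, symmetric monoidal and colimit-preserving, and it commutes with restriction. It has a left adjoint
\[\psi_V\colon\Shv(V)\longrightarrow\Sp^V,\qquad \psi_V(j_!\bS_U)=j_\sharp\bS_U,\]
which is therefore strongly continuous and natural in $V$. As $M$ is compact, so is the object $\bS_M\in\Shv(M)$.

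\begin{defn}\label{def:local}
By Lemma \ref{lm:local} the composite $\bK(\Shv(V))\to\bA(V)\to\bWh(V)$ has a unique natural nullhomotopy. Its value on $[\bS_M]$ is the \defterm{local lift} $\lambda_\loc(M)$ of $\chi_A(M)$.
\end{defn}

\begin{thm}\label{thm:DWW}
The $\Homeo(M)^\delta$-invariant lifts $\lambda_\loc(M)$ and $\lambda_\DWW(M)$ are equivalent.
\end{thm}

\subsection{Proof of Theorem \ref{thm:DWW}}\label{sect:DWW}

We use the following facts from \cite[Sections 7 and 8]{DWW}; a summary of the construction is in \cite[Section 2]{BD}.
\begin{itemize}
\item For a compact Euclidean neighborhood retract (ENR) $Z$ there is a Waldhausen category $\cR(Z)$, functorial in $Z$, of retractive spaces over $Z\times[0,\infty)$. Its weak equivalences are the homotopy equivalences controlled at $Z\times\{\infty\}$. It contains $Y\sqcup(Z\times[0,\infty))$ for every ENR $Y$ which is proper over $Z\times[0,\infty)$.
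\item The inclusion at height $0$ induces a map $\Omega^\infty\bA(Z)\to K(\cR(Z))$. The map from its homotopy fiber to $\Omega^\infty\bA(Z)$ is the assembly map.
\item The lift $\lambda_\DWW(M)$ is the nullhomotopy of $[M\times\{0\}]\in K(\cR(M))$ coming from the Eilenberg swindle on proper ENRs. That is, it is obtained by additivity, for $Y=M$, from
\begin{equation}\label{eq:swindle}
Y\times\bN=(Y\times\{0\})\sqcup(Y\times\bN_{\geq1}),\qquad Y\times\bN\xrightarrow{\ \sim\ }\coprod_{n\geq0}Y\times[n,n+1]\xleftarrow{\ \sim\ }Y\times\bN_{\geq1}.
\end{equation}
\end{itemize}

Let $\cJ(Z)$ be obtained from $\cR(Z)$ by inverting the weak equivalences, stabilizing and ind-completing. By cofinality, $K(\cR(Z))$ and $\bK(\cJ(Z))$ agree in positive degrees. Every $V\in\cU$ is exhausted by compact ENRs; one may take codimension zero submanifolds, by topological transversality \cite[Chapter 9]{FQ}. We set $\cJ(V)=\colim_{Z\subset V}\cJ(Z)$. Then
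\begin{equation}\label{eq:P}
P(V)=\tau_{\geq0}\,\mathrm{fib}\big(\bA(V)\to\bK(\cJ(V))\big)\longrightarrow\bA(V)
\end{equation}
is the assembly map. We will extend the swindle from the single object $M$ to all of $\Shv(V)$.

Let $\cE(V)$ be the $\infty$-category of compact ENRs $Y$ equipped with a map to $V$, where an $n$-simplex of a mapping space is a map $Y\times\Delta^n\to Y'$ strictly over $V$. It has finite colimits, pushouts being double mapping cylinders. Passing to homotopy types gives a functor $q\colon\Ind(\cE(V))\otimes\Sp\to\Sp^V$, which preserves colimits and compact objects.

\begin{lm}\label{lm:Phi}
There is a strongly continuous functor $\Phi\colon\Shv(V)\to\Ind(\cE(V))\otimes\Sp$, natural in $V$, with $q\Phi\simeq\psi_V$. For $V=M$ it sends $\bS_M$ to $\Sigma^\infty_+M$.
\end{lm}
\begin{proof}
For $U\subset V$ open let $h_U\in\Ind(\cE(V))$ be the colimit of the compact ENRs $Z\subset U$. As a presheaf, $h_U(Y)$ is a point if $Y$ maps into $U$ and is empty otherwise. We claim that $U\mapsto h_U$ is a cosheaf. It clearly preserves the initial object and filtered unions.

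The pushout $h_U\sqcup_{h_{U\cap W}}h_W$ is the filtered colimit of the double mapping cylinders of $Z_1\supset Z_0\subset Z_2$, where $Z_1\subset U$ and $Z_2\subset W$. So an $n$-simplex of its value on $Y$ is a function $t\colon Y\times\Delta^n\to[0,1]$ such that the closure of $\{t<1\}$ maps into $U$ and the closure of $\{t>0\}$ maps into $W$. This is a convex condition on $t$. By Urysohn's lemma it can be satisfied exactly when $Y$ maps into $U\cup W$. Hence the pushout is $h_{U\cup W}$, proving the claim.

We obtain a colimit-preserving functor with $\Phi(j_!\bS_U)=\Sigma^\infty_+h_U$. Since the homotopy type of $U$ is the colimit of those of the $Z\subset U$, we have $q\Phi\simeq\psi_V$.

A colimit-preserving functor of dualizable categories is strongly continuous if it commutes with the left adjoint $\widehat{y}$ of $\colim\colon\Ind(\cC)\to\cC$ \cite[Section 1]{Efimov}, and this can be checked on generators. The ind-object $\widehat y(j_!\bS_U)$ is given by the sheaves $j_!\bS_{U'}$ for $U'$ relatively compact in $U$. These $U'$ interleave with the compact ENRs $Z\subset U$. So $\Phi$ sends this ind-object to the system of compact objects $\Sigma^\infty_+Z$, which is $\widehat y(\Sigma^\infty_+h_U)$.
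\end{proof}

The spectrum $\bK(\Shv(V))$ is not connective. To apply Lemma \ref{lm:local} we therefore need a target which vanishes on balls in all degrees, and we construct one mapping to $\bK(\cJ(V))$.

Define $\cP(V)$ in the same way as $\cE(V)$, using ENRs which are proper over $V\times[0,\infty)$ and have relatively compact image in $V$. Call an object of $\cP(V)$ of the form $Y\times[0,1]$ a \defterm{small cylinder} if its tracks $\{y\}\times[0,1]$ have uniformly bounded diameter in $[0,\infty)$ and their diameter in $V$ tends to $0$ as their height tends to $\infty$. Let $\cQ(V)$ be the localization of $\Ind(\cP(V))\otimes\Sp$ at the inclusions of the two ends of all small cylinders. It is compactly generated. These inclusions are controlled homotopy equivalences, so there is a natural functor $\cQ(V)\to\cJ(V)$ preserving colimits and compact objects. Let $I\colon\Ind(\cE(V))\otimes\Sp\to\cQ(V)$ be the inclusion at height $0$.

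\begin{lm}\label{lm:Q}
\begin{enumerate}
\item There is a natural factorization $I\simeq sq$ with $s\colon\Sp^V\to\cQ(V)$ strongly continuous. The composite $\Sp^V\to\cQ(V)\to\cJ(V)$ is the inclusion at height $0$.
\item If $V$ is a ball, then $\bK(\cQ(V))=0$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) All compact cylinders are small. Contracting a simplex to a vertex, we see that $I$ inverts all morphisms in the category of singular simplices of $V$. The localization of that category is the homotopy type of $V$, so we get a functor $s$ preserving colimits and compact objects. There is a natural map
\[sq(Y)=\colim_{\Delta^n\to Y}I(\Delta^n)\longrightarrow I(Y).\]
The class of $Y\in\cE(V)$ for which it is an equivalence contains the simplices. It is closed under double mapping cylinders, retracts and homotopies of the structure map $Y\to V$. So it contains all compact polyhedra, and hence all compact ENRs. The last assertion holds on simplices by construction, and both functors preserve colimits.

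(2) Let $V=\bR^d$ and define a self-map of $V\times[0,\infty)$ by
\[\sigma(x,t)=\Big(\frac{t+1}{t+2}\,x,\;t+1\Big),\qquad\text{so that}\qquad\sigma^n(x,t)=\Big(\frac{t+1}{t+n+1}\,x,\;t+n\Big).\]
Then $S(Y)=\coprod_{n\geq0}\sigma^n_*Y$ is an endofunctor of $\cP(V)$ preserving finite colimits. Consider a small cylinder lying over $\{|x|\leq C\}$, whose tracks of minimal height $t$ have heights in $[t,t+R]$ and diameter at most $r(t)$ in $V$. Here $r$ is bounded and $r(t)\to0$. The image of such a track under $\sigma^n$ has diameter in $V$ at most
\[\frac{r(t)(t+R+1)+CR}{t+n+1},\]
which tends to $0$ as $t+n\to\infty$. So $S$ preserves small cylinders and descends to $\cQ(V)$. The linear homotopy from the identity to $\sigma$ produces small cylinders, so $\sigma_*\simeq\id$ on $\cQ(V)$. Thus $S\simeq\id\oplus\sigma_*S\simeq\id\oplus S$, and the identity of $\bK(\cQ(V))$ is null.
\end{proof}

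\begin{proof}[Proof of Theorem \ref{thm:DWW}]
The cylinders in \eqref{eq:swindle} are small and functorial in $Y\in\cE(V)$. So \eqref{eq:swindle} gives a natural nullhomotopy of $\bK(I)$. Since $I\Phi\simeq s\psi_V$, we get a natural nullhomotopy of
\begin{equation}\label{eq:toQ}
\bK(\Shv(V))\longrightarrow\bA(V)\longrightarrow\bK(\cQ(V)).
\end{equation}
Its value on $[\bS_M]$ maps to $\lambda_\DWW(M)$ in $\bK(\cJ(M))$.

The functor $V\mapsto\Sigma^\infty_+V\otimes\bA(\pt)$ is a cosheaf. By Lemmas \ref{lm:local} and \ref{lm:Q}, the second map in \eqref{eq:toQ} therefore extends uniquely to a natural map $\bWh(V)\to\bK(\cQ(V))$. By the same lemmas \eqref{eq:toQ} has a unique natural nullhomotopy. Hence the composite $\bWh(M)\to\bK(\cQ(M))\to\bK(\cJ(M))$ takes $\lambda_\loc(M)$ to $\lambda_\DWW(M)$.

It remains to see that this composite induces the standard identification of the two spaces of lifts. On fibers of the maps out of $\bA(V)$ it gives a natural map $\Sigma^\infty_+V\otimes\bA(\pt)\to P(V)$ over $\bA(V)$. Such a map is unique by Lemma \ref{lm:local}, as \eqref{eq:P} is an equivalence on balls. So it is the standard identification of the two models of the assembly map.
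\end{proof}

\section{Pontryagin--Thom lift}

In this section we extend the Pontryagin--Thom lift of \cite[Section 4]{NS} to topological manifolds and identify it with the trace of the local lift.

\subsection{The diagonal of a topological manifold}

Consider the $\infty$-category of topological $d$-manifolds and spaces of open embeddings. Its full subcategory on $\bR^d$ is $B\Top(d)$, and the slice $B\Top(d)_{/V}$ is an $\infty$-groupoid equivalent to $V$ \cite[Section 5.4]{HA}. Let $\Conf_2(V)=V\times V\setminus\Delta$. Restrict the functor $V\mapsto(\Conf_2(V)\to V\times V)$ to $B\Top(d)$ and left Kan extend it back. The result is a spherical fibration $\UT V\to V$, and the counit is a functorial square of spaces
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\UT V\ar[r]\ar[d]&\Conf_2(V)\ar[d]\\
V\ar[r]^-{\Delta}&V\times V.
}}
\end{equation}

\begin{lm}\label{lm:square}
The square \eqref{eq:square} is a pushout. On the $\infty$-category of smooth manifolds it is naturally equivalent to the square formed by the unit tangent bundle and the Fulton--MacPherson compactification of $\Conf_2(V)$.
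\end{lm}
\begin{proof}
The poset of balls $U\subset V$ has the homotopy type of $V$, so it is cofinal in the $\infty$-groupoid $B\Top(d)_{/V}$. Thus the pushout in \eqref{eq:square} is the homotopy colimit of the open subsets $U\times U\supset\Conf_2(U)\subset\Conf_2(V)$ of $V\times V$. By \cite[Theorem A.3.1]{HA} it suffices to show that the indices whose subset contains a given point $(x,y)$ form a weakly contractible category. For $x=y$ this is the cofiltered poset of balls containing $x$. For $x\neq y$ its realization is a homotopy pushout of $Q\xleftarrow{\id}Q\to\pt$, where $Q$ is the poset of balls containing both points.

In the smooth case the Fulton--MacPherson square is a natural map from the unit tangent bundle projection to an arrow equivalent to $\Conf_2(V)\to V\times V$. It is an equivalence for $V=\bR^d$, and its source is left Kan extended from $B\mathrm O(d)$. Since $B\mathrm O(d)_{/V}\simeq V\simeq B\Top(d)_{/V}$, it agrees with \eqref{eq:square}.
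\end{proof}

Take fiberwise suspension spectra of the columns of \eqref{eq:square} and denote the maps to their cofibers by
\[e\colon\bS_V\to\bS^{\T V}\quad\text{in }\Sp^V,\qquad c\colon\bS_{V\times V}\to\cK_V\quad\text{in }\Sp^{V\times V}.\]
By Lemma \ref{lm:square} we have $\cK_V\simeq\Delta_\sharp\bS^{\T V}$, and $c$ restricts to $\Delta_\sharp e$ on $\Delta_\sharp\bS_V$. Tensoring $c$ with $\bS^{-\T V}\boxtimes\bS_V$, we obtain
\begin{equation}\label{eq:collapse}
\epsilon_V\colon\bS^{-\T V}\boxtimes\bS_V\longrightarrow\Delta_\sharp\bS_V,\qquad \rho_V:=\Delta^*\epsilon_V\simeq i\circ e.
\end{equation}
In particular, the projection $\overline\rho_V\colon\bS^{-\T V}\to\oL_V$ comes with a nullhomotopy, functorial in $V$.

\subsection{The dimension of the category of sheaves}

We return to a closed manifold $M$ and its open subsets $V$.

\begin{prop}\label{prop:dim}
\begin{enumerate}
\item There is a natural equivalence $\dim(\Shv(V))\simeq p_\sharp\bS^{-\T V}$ and a natural homotopy $\dim(\psi_V)\simeq p_\sharp(\rho_V)$.
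\item The map $\epsilon_M$ is a duality pairing for $\bS_M\in\Sp^M$. So it identifies $\bS^{-\T M}$ with $\zeta_M$ and $\rho_M$ with $\rho$.
\item For $V=M$ the equivalence in (1) takes $[\bS_M]$ to $\eta$. On this element the homotopy in (1) is the canonical homotopy $\dim(\psi_M)[\bS_M]\simeq\chi_\THH(M)=\Theta(\rho)$. Both statements hold $\Homeo(M)^\delta$-equivariantly.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: compatible self-dualities.} Write $p_\sharp\colon\Shv(V)\to\Sp$ for the left adjoint of the constant sheaf functor. We use Verdier duality in the following form \cite[Section 5.5.5]{HA}, \cite{Volpe}. The pairing $\Gamma_c(V;\cF\otimes\cG)$ is a self-duality of $\Shv(V)$ with coevaluation $\Delta_*\bS_V$, and $p_\sharp\simeq\Gamma_c(V;\omega_V\otimes-)$ for an invertible locally constant sheaf $\omega_V$. Consequently $p_\sharp(\cF\otimes\cG)$ is also a self-duality, with coevaluation $\Delta_*\omega_V^{-1}$. We use the latter, so that the evaluations of $\Shv(V)$ and $\Sp^V$ are given by the same formula.

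The diagram formed by the functors $j_!$, $j_\sharp$ and $\psi_V$ is obtained from a diagram of symmetric monoidal functors by passing to left adjoints. So the pairings $p_\sharp(-\otimes-)$ form a lax natural transformation on it. Each functor $F$ in the diagram satisfies the projection formula, which says that these pairings identify $F^\dagger$ with $F$. By uniqueness of duals, we may use them to compute the structure \eqref{eq:lax} on the whole diagram.

Write $\coev_V\in\Shv(V\times V)$ for the coevaluation of $\Shv(V)$. Since $j_!$ is fully faithful, \eqref{eq:lax} identifies $\coev_V$ with the restriction of $\coev_M$. Since $\psi^*$ is fully faithful, the map
\begin{equation}\label{eq:psicoev}
\psi_{V\times V}(\coev_V)\longrightarrow\Delta_\sharp\bS_V
\end{equation}
from \eqref{eq:lax} is an equivalence.

Let $z=\Delta^*\coev_M$. It is locally constant and invertible, so we also view it as an object of $\Sp^M$. As $\coev_V$ is supported on the diagonal, $\coev_V\simeq\Delta_*(z|_V)$. Restriction to the diagonal gives a natural map
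\[u_V\colon z|_V\boxtimes\bS_V\longrightarrow\Delta_*(z|_V)\simeq\coev_V\]
such that $\Delta^*u_V$ is an equivalence. The transformation $p_\sharp(z|_V\otimes-)\to\bHom(\bS_V,-)$ induced by $u_V$ is the map $\Gamma_c(V;-)\to\Gamma(V;-)$ which forgets supports. So $u_M$ is a duality pairing for $\bS_M\in\Shv(M)$.

\emph{Step 2: the image of $u_V$ is $\epsilon_V$.} Applying $\psi_{V\times V}$ to the cofiber sequence $j_!\bS_{\Conf_2(V)}\to\bS_{V\times V}\to\Delta_*\bS_V$ turns its second map into $c$. By the projection formula, $\psi_{V\times V}(u_V)$ is therefore
\[z|_V\boxtimes\bS_V\xrightarrow{\id\otimes c}(z|_V\boxtimes\bS_V)\otimes\cK_V\simeq\Delta_\sharp(z|_V\otimes\bS^{\T V}).\]
Thus \eqref{eq:psicoev} becomes a natural equivalence $\Delta_\sharp(z|_V\otimes\bS^{\T V})\to\Delta_\sharp\bS_V$. Its adjoint is a map of families $(z\otimes\bS^{\T M})|_V\to\cL_V$. The family $\oL_V$ vanishes on balls, so by Lemma \ref{lm:local}(3) this map factors uniquely through $i\colon\bS_V\to\cL_V$. In other words, \eqref{eq:psicoev} is $\Delta_\sharp\theta_V$ for a natural map $\theta_V\colon z|_V\otimes\bS^{\T V}\to\bS_V$.

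On a ball $\Delta_\sharp$ is an equivalence of categories. So $\theta_V$ is an equivalence on balls, and hence for all $V$. It identifies $z|_V$ with $\bS^{-\T V}$, and it identifies the composite of $\psi_{V\times V}(u_V)$ and \eqref{eq:psicoev} with $\epsilon_V$.

\emph{Step 3: conclusion.} Take the naturality square of the first map in \eqref{eq:lax} at $u_V$. By Step 2 it is a square, natural in $V$,
\[\xymatrix@C=1.6cm{
p_\sharp(z|_V)\ar[r]^{\sim}\ar[d]_{\ev(u_V)}^{\sim}&p_\sharp\bS^{-\T V}\ar[d]^{p_\sharp(\rho_V)}\\
\dim(\Shv(V))\ar[r]^-{\dim(\psi_V)}&p_\sharp\cL_V.
}\]
This is (1). Statements (2) and (3) are Lemma \ref{lm:chern} for $F=\psi_M$, $x=\bS_M$ and $\epsilon_x=u_M$, all of which are equivariant.
\end{proof}

\begin{defn}
The \defterm{Pontryagin--Thom lift} $\lambda_\PT(M)$ is the nullhomotopy of $\overline\rho\simeq\overline\rho_M$ given by \eqref{eq:collapse}.
\end{defn}

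The square \eqref{eq:square} is functorial for spaces of embeddings, and being a duality pairing is a property. So $\lambda_\PT$ is defined over $B\Homeo(M)$, and hence for every bundle. For smooth bundles it is, by Lemma \ref{lm:square}, the lift of \cite[Section 4.3]{NS} formed fiberwise.

\subsection{Proof of Theorem \ref{main:lifts}}

It is enough to treat the universal $M$-bundle. By the acyclicity of \eqref{eq:acyclic} and Theorem \ref{thm:DWW}, we have to show that $\lambda_\PT(M)\simeq\tr\,\lambda_\loc(M)$ as $\Homeo(M)^\delta$-invariant lifts. Consider the natural commutative diagram
\[\xymatrix@C=1.5cm{
\bK(\Shv(V))\ar[r]\ar[d]^{\tr}&\bA(V)\ar[r]\ar[d]^{\tr}&\bWh(V)\ar[d]^{\tr}\\
\dim(\Shv(V))\ar[r]^-{\dim(\psi_V)}&\Sigma^\infty_+LV\ar[r]&\Lambda(V).
}\]
The top row has a natural nullhomotopy whose value on $[\bS_M]$ is $\lambda_\loc(M)$. By Proposition \ref{prop:dim}(1) the bottom row is $p_\sharp(\overline\rho_V)$, which has a natural nullhomotopy by \eqref{eq:collapse}. By Proposition \ref{prop:dim}(3) its value on $[\bS_M]$ is $\lambda_\PT(M)$. We obtain two natural nullhomotopies of the map $\bK(\Shv(V))\to\Lambda(V)$. The source is a cosheaf and the target vanishes on balls, so they agree by Lemma \ref{lm:local}. Evaluating on $[\bS_M]$ gives the claim. \qed

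\section{String topology}\label{sect:string}

In this section we define the fiberwise loop coproduct and deduce the transformation formula.

\subsection{The coproduct associated with a lift}

Let $X$ be finitely dominated and put $LX^\zeta=p_\sharp(\cL_X\otimes\zeta_X)$. For a closed manifold this is the Thom spectrum $LM^{-\T M}$. Its functoriality in equivalences of $X$ defines the map $f_!$ of Theorem \ref{main:formula}.

Let $\cG=(\ev_0,\ev_{1/2})_\sharp\bS_{LX}\in\Sp^{X\times X}$. Then $p_\sharp(\cG\otimes\Delta_\sharp\bS_X)$ is the suspension spectrum of the space of triples of paths $a\colon x\to y$, $b\colon y\to x$ and $\omega\colon x\to y$. Sending such a triple to $(a\omega^{-1},\omega b)$ defines the last map in
\[\delta\colon LX^\zeta=p_\sharp\big(\cG\otimes(\zeta_X\boxtimes\bS_X)\big)\xrightarrow{\id\otimes\epsilon}p_\sharp(\cG\otimes\Delta_\sharp\bS_X)\longrightarrow\Lambda(X)\otimes\Lambda(X).\]

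For $s\in[0,1]$ let $J_s\colon LX\to LX$ be the piecewise linear reparametrization with $(J_s\gamma)(1/2)=\gamma(s)$. It preserves basepoints, so it acts on $LX^\zeta$. The loop $J_0\gamma$ has $(a,b)=(\mathrm{const},\gamma)$ and $J_1\gamma$ has $(a,b)=(\gamma,\mathrm{const})$. So $J_0$ and $J_1$ define maps $\Delta_\sharp\cL_X\to\cG$. By the projection formula, $\delta J_k$ for $k=0,1$ is the map $\id\otimes\rho\colon LX^\zeta\to p_\sharp(\cL_X\otimes\cL_X)$ followed by the map $\mu_k$ of \eqref{eq:mu}.

If $\omega$ is constant, so is the first loop of $\mu_0(\gamma,\omega)$ and the second loop of $\mu_1(\gamma,\omega)$. Thus $\mu_0$ and $\mu_1$ descend to maps
\[\mu_k\colon p_\sharp(\cL_X\otimes\oL_X)=\Sigma^\infty\big((LX\times_XLX)/LX\big)\longrightarrow\Lambda(X)\otimes\Lambda(X),\]
and $s\mapsto\delta J_s$ is a path $H$ from $\mu_0(\id\otimes\overline\rho)$ to $\mu_1(\id\otimes\overline\rho)$. The maps $\mu_k$ and the path $H$ are functorial in equivalences of $X$.

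\begin{defn}\label{def:coproduct}
Let $\lambda$ be a lift of $\chi_\THH(X)$, viewed as a path from $0$ to $\overline\rho$. The \defterm{loop coproduct} $\vee_\lambda\colon\Sigma LX^\zeta\to\Lambda(X)\otimes\Lambda(X)$ is the loop at the zero map
\[\vee_\lambda=\mu_0(\id\otimes\lambda)\cdot H\cdot\mu_1(\id\otimes\lambda)^{-1}.\]
The same formula applies to a fibration over $B$ equipped with a lift. For a bundle of closed topological manifolds we set $\vee_E=\vee_{\lambda_\PT(E)}$.
\end{defn}

\begin{remark}
For a smooth manifold this is the definition in \cite[Section 5]{NS}, where it is also identified on homology with the Goresky--Hingston coproduct. Indeed, the two relative intersection squares used there (see also \cite[Section 8.3]{NS}) are obtained by tensoring the homotopy $\rho\simeq i\circ e$ with $\cL_M$. In $\Lambda(M)\otimes\Lambda(M)$ they give the two outer paths in Definition \ref{def:coproduct}.
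\end{remark}

\subsection{Proof of Theorem \ref{main:formula}}

Identify $LX^\zeta\simeq\Gamma(X;\cL_X)$ using \eqref{eq:PD}. For $\nu\colon\bS^1\to\Lambda(X)=p_\sharp\oL_X$, the operation from the introduction is
\begin{equation}\label{eq:D}
D(\nu)\colon\Sigma\Gamma(X;\cL_X)\xrightarrow{-\cap\nu}p_\sharp(\cL_X\otimes\oL_X)\xrightarrow{\mu_0-\mu_1}\Lambda(X)\otimes\Lambda(X),
\end{equation}
and likewise over $B$. By naturality of the cap product, the first map is $\id\otimes\Theta^{-1}(\nu)$.

Let $\lambda,\lambda'$ be two lifts for $E'\to B$ and let $\nu=\lambda-\lambda'$. Substituting $\lambda\simeq\nu\cdot\lambda'$ in Definition \ref{def:coproduct} gives
\[\vee_\lambda\simeq\mu_0(-\cap\nu)\cdot\vee_{\lambda'}\cdot\mu_1(-\cap\nu)^{-1}.\]
These are loops in a space of maps of parametrized spectra over $B$, whose fundamental group is abelian. So $\vee_\lambda-\vee_{\lambda'}\simeq D(\nu)$.

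Take $\lambda=f_*\lambda_\PT(E)$ and $\lambda'=\lambda_\PT(E')$. Since $\mu_k$ and $H$ are functorial in equivalences, $\vee_\lambda\simeq(f\otimes f)\circ\vee_E\circ f_!^{-1}$. By Theorem \ref{main:lifts},
\[\nu=\tr\big(f_*\lambda_\DWW(E)-\lambda_\DWW(E')\big)=\tr\,\tau(f),\]
which finishes the proof. \qed

\section{Detecting the torsion}

By Theorem \ref{main:formula}, $f$ preserves the coproduct exactly when $D(\tr\,\tau(f))=0$. In this section we study the kernel of $D$.

\subsection{Proof of Theorem \ref{main:converse}}

We work with parametrized spectra over $B$ and abbreviate $\Lambda=\Lambda(E'_b)$. We may assume that $w$ takes the value $k>0$ on the orbits. The orbits define a section $g$ of $\cL$ over every fiber. By \eqref{eq:D} we have $D(\nu)(g)=\Psi\circ\nu$, where
\[\Psi\colon\Lambda\longrightarrow\Lambda\otimes\Lambda,\qquad\omega\longmapsto(\omega^{-1},\omega g)-(g\omega^{-1},\omega).\]
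It suffices to show that $\Psi$ has a left inverse.

Decompose $\Lambda=\bigoplus_{n\in\Z}\Lambda_n$ according to the value of $w$ on a loop. For $n\neq0$ no loop of degree $n$ is constant, so $\Lambda_n$ is the unreduced suspension spectrum of the space of such loops. Let $\kappa\colon\Lambda\to\bS$ be the augmentation on these summands and zero on $\Lambda_0$. For $n\neq0$ let $T\colon\Lambda_n\to\Lambda_{n+k}$ be given by $\omega\mapsto\omega g$. It is an equivalence for $n>0$.

On $\Lambda_n$ the map $(\kappa\otimes\id)\Psi$ is $T-\id$, where the first term is omitted for $n=0$ and the second for $n=k$. After projecting to $\Lambda_{\leq0}\oplus\Lambda_{>k}$ it becomes the direct sum of two maps:
\begin{itemize}
\item A map $\Lambda_{\leq0}\to\Lambda_{\leq0}$. It preserves the filtration by the sums $\bigoplus_{-m\leq n\leq0}\Lambda_n$ and is $-\id$ on the graded pieces.
\item A map $\Lambda_{>0}\to\Lambda_{>k}$. It sends $\bigoplus_{0<n\leq m}\Lambda_n$ to $\bigoplus_{k<n\leq m+k}\Lambda_n$ and is $T$ on the graded pieces.
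\end{itemize}
The filtrations are exhaustive and bounded below, so both maps are equivalences. \qed

\subsection{A vanishing criterion}

\begin{lm}\label{lm:criterion}
Let $X$ be finitely dominated and let $\gamma\colon S^1\to X$ be a map such that the restriction $\Gamma(X;\oL_X)\to\Gamma(S^1;\gamma^*\oL_X)$ is null. If $\nu$ lies in the image of $\pi_1(p_\sharp\gamma^*\oL_X)\to\pi_1\Lambda(X)$, then $D(\nu)=0$.
\end{lm}
\begin{proof}
The augmentation splits $\cL_X\simeq\bS_X\oplus\oL_X$. On $p_\sharp(\bS_X\otimes\oL_X)=\Lambda(X)$ both $\mu_0$ and $\mu_1$ are induced by the pointed map $\omega\mapsto(\omega^{-1},\omega)$. So $D(\nu)$ vanishes on $\Gamma(X;\bS_X)$. If $\nu=\gamma_*\nu'$, then $a\cap\nu=\gamma_*(\gamma^*a\cap\nu')$ as maps of spectra in the variable $a$. So $D(\nu)$ vanishes on $\Gamma(X;\oL_X)$ as well.
\end{proof}

We first find a simply connected manifold for which the restriction to a point is null. Let $F$ be the principal circle bundle over $\#^4\bC P^2$ with Euler class $(1,1,1,1)$. This class is primitive and reduces to $w_2$. So $F$ is simply connected and spin, with $\H_2(F)\cong\Z^3$. By Smale's classification \cite{Smale}, $F\cong\#^3(S^2\times S^3)$.

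The next lemma is a spectrum-level use of the fact that restriction to a point lands in the center of the Pontryagin algebra \cite{FTV}.

\begin{lm}\label{lm:F}
The restriction to a point $\Gamma(F;\oL_F)\to\Sigma^\infty\Omega F$ is null.
\end{lm}
\begin{proof}
Let $a_i\in\pi_1(\Omega F)$ and $b_i\in\pi_2(\Omega F)$, for $i=1,2,3$, be adjoint to the spheres in the three summands. The top cell of $F$ is attached by the sum of the three Whitehead products, and the monomial $b_3a_3$ in the corresponding relation does not overlap itself. So, by the Adams--Hilton model and \cite{Anick}, over any field $\mathbf k$ we have
\[\H_\bullet(\Omega F;\mathbf k)\cong\mathbf k\langle a_i,b_i\rangle\big/\big(\textstyle\sum_i[a_i,b_i]\big),\]
with basis the \emph{normal} words, i.e.\ those not containing $b_3a_3$. Each word is represented by a map from a sphere to the ring spectrum $\Sigma^\infty_+\Omega F$. Hence $G=\Sigma^\infty\Omega F$ is a sum of spheres indexed by the nonempty normal words, with finitely many in each degree.

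Restrict $\oL_F$ to the $i$-th $2$-sphere. Its sections fit into a fiber sequence
\[\Gamma(S^2;\oL_F)\longrightarrow G\xrightarrow{\ \partial_i\ }\Sigma^{-1}G,\]
where $\partial_i$ comes from the clutching function. That function is conjugation by $a_i$, so on homology $\partial_i=\pm[a_i,-]$. The map in the lemma factors through each of these spectra of sections, so its composite with $\partial=(\partial_1,\partial_2)$ is null. It remains to show that $\partial$ has a left inverse.

Suppose that a homogeneous class $x\in\H_\bullet(G;\mathbf k)$ satisfies $xa_i=\pm a_ix$ for $i=1,2$. Multiplication by $a_1$ or $a_2$ on either side preserves normal words. So every normal word occurring in $x$ begins with $a_1$, and also begins with $a_2$. Hence $x=0$. Thus $\partial$ is injective on homology over every field, and so it is split injective on integral homology. Its target is a sum of spheres, so a retraction on homology is induced by a map of spectra $r$. Then $r\partial$ is a homology isomorphism of connective spectra, and hence an equivalence.
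\end{proof}

\subsection{A manifold with homotopy invariant coproduct}

Consider the triangle group
\[\pi=\langle g_1,g_2,g_3\mid g_1^5=g_2^5=g_3^5=g_1g_2g_3=1\rangle.\]
It acts properly and cocompactly on the hyperbolic plane $\bH$, preserving orientation. The nontrivial stabilizers are the conjugates of the groups $C_k=\langle g_k\rangle$; let $y_k\in\bH$ be the fixed point of $C_k$. Put $\xi=\exp(2\pi\sqrt{-1}/5)$ and let $\pi$ act on $F$ through the homomorphism to $S^1$ sending $(g_1,g_2,g_3)$ to $(\xi,\xi,\xi^3)$. This homomorphism is injective on stabilizers. So
\[N=(F\times\bH)/\pi\]
is a closed smooth oriented $7$-manifold with fundamental group $\pi$. It contains the $5$-manifolds $F_k=(F\times\{y_k\})/C_k$. Let $\gamma_k\colon S^1\to F_k\subset N$ be an orbit of the circle $S^1/C_k$. It is embedded and generates $\pi_1(F_k)=C_k$.

\begin{prop}\label{prop:null}
The restriction $\Gamma(N;\oL_N)\to\Gamma(S^1;\gamma_k^*\oL_N)$ is null for each $k$.
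\end{prop}
\begin{proof}
Decompose $\oL_N=\oL_1\oplus\bigoplus_{[h]\neq1}\cL_h$ according to the conjugacy class of a loop. The functor $\Gamma(N;-)$ preserves sums, so we may treat each summand separately.

\emph{Contractible loops.} The circle action on $F_k$ gives a map $m\colon S^1\times F\to F_k\subset N$ which restricts to $\gamma_k$ on $S^1\times\pt$. It induces isomorphisms on $\pi_n$ for $n\geq2$, and so does the projection $\mathrm{pr}\colon S^1\times F\to F$. Hence both maps induce equivalences on the identity components of based loop spaces, and $m^*\oL_1\simeq\mathrm{pr}^*\oL_F$. So the restriction in question factors through
\[\bHom\big(\Sigma^\infty_+S^1,\Gamma(F;\oL_F)\big)\longrightarrow\bHom\big(\Sigma^\infty_+S^1,\Sigma^\infty\Omega F\big),\]
which is null by Lemma \ref{lm:F}.

\emph{Noncontractible loops.} Let $h\neq1$, with centralizer $Z(h)$. The evaluation map $L_hN\to N$ on the corresponding component of $LN$ lifts to the covering $N_h=(F\times\bH)/Z(h)$. We claim that $N_h\to N$ is homotopic to a map into $U=N\setminus\gamma_k(S^1)$. There are two cases.
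\begin{itemize}
\item If $h$ is elliptic, then $Z(h)$ is the stabilizer of its fixed point $y$. So $N_h$ deformation retracts onto the $5$-manifold $(F\times\{y\})/Z(h)$. By general position this can be moved off a circle in a $7$-manifold.
\item If $h$ is hyperbolic, then $Z(h)$ is infinite cyclic and $N_h$ is an $F$-bundle over the cylinder $\bH/Z(h)$. Choose a core circle avoiding the discrete set of images of elliptic fixed points. Then $N_h$ deformation retracts onto the preimage of this circle, whose image in $N$ misses $F_k$.
\end{itemize}
It follows that $\cL_h\simeq j_\sharp\cG$ for $j\colon U\subset N$ and some $\cG\in\Sp^U$. The composite
\[\Gamma_c(U;\cG)\longrightarrow\Gamma_c(U;j^*j_\sharp\cG)\longrightarrow\Gamma(N;j_\sharp\cG)\]
is an equivalence, since Poincar\'e duality identifies it with $p_\sharp(\bS^{-\T U}\otimes\cG)\simeq p_\sharp(\bS^{-\T N}\otimes j_\sharp\cG)$. Its second map becomes null after restriction to $N\setminus U$, which finishes the proof.
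\end{proof}

For a cocompact Fuchsian group, the Whitehead group is the sum of those of the maximal finite subgroups, taken up to conjugacy \cite{LS}. Moreover, $\Wh(C_k)$ is infinite cyclic, generated by the unit $u_k=g_k+g_k^{-1}-1$ with inverse $g_k^2+g_k^{-2}-1$ \cite[Section 6]{Milnor}. Thus
\begin{equation}\label{eq:Wh}
\Wh(\pi)=\Wh(C_1)\oplus\Wh(C_2)\oplus\Wh(C_3)=\Z u_1\oplus\Z u_2\oplus\Z u_3.
\end{equation}

\begin{thm}\label{thm:invariant}
Every homotopy equivalence from a closed topological manifold to $N$ preserves the loop coproduct.
\end{thm}
\begin{proof}
By Theorem \ref{main:formula} and \eqref{eq:Wh} it suffices to show that $D(\tr\,u_k)=0$. By naturality of the trace, $\tr\,u_k$ comes from $\pi_1\Lambda(F_k)$, which is a quotient of $\pi_1\Sigma^\infty_+LF_k$. The map $\gamma_k\colon S^1\to F_k$ is $1$-connected. Hence so is its base change $S^1\times_{F_k}LF_k\to LF_k$, which is therefore surjective on $\pi_1\Sigma^\infty_+$. So $\tr\,u_k$ comes from $\pi_1(p_\sharp\gamma_k^*\oL_N)$. Now apply Lemma \ref{lm:criterion} and Proposition \ref{prop:null}.
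\end{proof}

\subsection{Proof of Theorem \ref{main:counter}}

We take $N$ as above, so that property (1) holds for any $M$ by Theorem \ref{thm:invariant}. We find $M$ by a counting argument. The abelianization of $\pi$ is $A\cong(\Z/5)^2$, in which $C_1,C_2,C_3$ are three distinct lines. Let
\[t\colon\Wh(\pi)\longrightarrow\H_1(LBA,BA;\Z)=\bigoplus_{h\in A\setminus\{1\}}A\]
be induced by the trace. It factors through $\H_1(LB\pi,B\pi;\Z)$ and is equivariant for automorphisms of $\pi$. On a unit $u$ it is given by $u^{-1}du$. For $g=g_k$ we compute
\[t(u_k)=(g^2+g^3-1)(g-g^4)\,\frac{dg}{g}=(-2g-g^2+g^3+2g^4)\,\frac{dg}{g}.\]
These three elements are nonzero and lie in disjoint sets of summands. So the image of $t$ is $(\Z/5)^3$, which has $125$ elements.

\begin{lm}\label{lm:self}
The torsion of a self-equivalence of $N$ takes at most $24$ values.
\end{lm}
\begin{proof}
An automorphism of $\pi$ permutes the conjugacy classes of $C_1,C_2,C_3$. The subgroup of $\mathrm{GL}_2(\Z/5)$ permuting three given lines has order $4\cdot6=24$. So it is enough to show that the torsion of a self-equivalence $\phi$ is determined by its action on $A$.

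For $k<l$ let $\chi_{kl}\colon\pi\to\bC^\times$ send $g_k$ to $\xi$, $g_l$ to $\xi^{-1}$ and the third generator to $1$. The quotient $\bH/\pi$ is a $2$-sphere, and the two cone points at which $\chi_{kl}$ is nontrivial contribute nothing to the twisted chains. So $\H_\bullet(\pi;\chi_{kl})$ is the locally finite homology of a twice-punctured sphere with monodromy $\xi$, which vanishes. Up to homotopy, $N$ is an $F$-bundle over $B\pi$, and $\pi$ acts trivially on $\H_\bullet(F)$. By the Serre spectral sequence $\H_\bullet(N;\chi_{kl})=0$.

Consider the homomorphism $|\chi_{kl}|\colon\Wh(\pi)\to\bR_{>0}$ given by the absolute value of the determinant. Its value on $\tau(\phi)$ is the ratio of the absolute Reidemeister torsions of $N$ at the acyclic characters $\chi_{kl}$ and $\chi_{kl}\circ\phi_*$. So it depends only on the action of $\phi$ on $A$. On the other hand,
\[|\chi_{kl}|(n_1u_1+n_2u_2+n_3u_3)=|\xi+\xi^{-1}-1|^{n_k+n_l},\qquad|\xi+\xi^{-1}-1|=\tfrac{3-\sqrt5}{2}\neq1.\]
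The three sums $n_k+n_l$ determine $n_1,n_2,n_3$, so the claim follows from \eqref{eq:Wh}.
\end{proof}

Every $\sigma\in\Wh(\pi)$ is the torsion of a smooth $h$-cobordism from $N$ to some manifold $M_\sigma$ \cite[Section 11]{Milnor}. Since $\dim N$ is odd, the duality formula \cite[Section 10]{Milnor} shows that the resulting equivalence $f_\sigma\colon M_\sigma\to N$ has torsion $\pm(\sigma+\overline\sigma)$. The involution fixes each $u_k$, so this is $\pm2\sigma$. Hence $t(\tau(f_\sigma))$ takes all $125$ values. By Lemma \ref{lm:self} we may choose $\sigma$ such that $t(\tau(f_\sigma))\neq t(\tau(\phi))$ for every self-equivalence $\phi$ of $N$. Put $M=M_\sigma$.

Let $f\colon M\to N$ be any homotopy equivalence. Then $f_\sigma\simeq\phi\circ f$ for a self-equivalence $\phi$, and $\tau(f_\sigma)=\tau(\phi)+\phi_*\tau(f)$. By the choice of $\sigma$ we have $t(\phi_*\tau(f))\neq0$, and therefore $t(\tau(f))\neq0$. This is property (2). \qed

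\end{document}
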